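\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
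\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wt}{\widetilde}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hGamma}{\widehat{\Gamma}}

\begin{document}

\title[Intrinsic enumerative mirror symmetry in any dimension]
{Intrinsic enumerative mirror symmetry for smooth log Calabi--Yau pairs of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a smooth anticanonical divisor in a projective manifold $Y$. For a
plane cubic, van Garrel, Ruddat and Siebert found the counts of rational curves
maximally tangent to $D$ in a period of the intrinsic mirror of a maximal
degeneration of $(Y,D)$. They predicted an analogue for Fano manifolds of higher
dimension, in which a curve $C\subset D$ constrains the point of tangency and
the tropicalization of $C$ provides the domain of integration.

We prove this prediction for every tropical $1$-cycle, with no positivity
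assumption on $D$. It holds because the walls pointing to infinity are the
tropicalization of the virtual divisor of points of tangency. For Fano manifolds
whose regularized quantum period has maximally unipotent monodromy, we express
all other periods by descendant invariants of $(Y,D)$. If $Y$ satisfies Gamma
conjecture~I, we also evaluate the period of the principal thimble, constants
included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Periods of the intrinsic mirror count $\mathbb{A}^1$-curves in every dimension}

\subsection{Log mirror symmetry beyond the plane}
Enumerative mirror symmetry says that generating functions of rational curves on
one variety are periods of another. Its logarithmic form goes back to
N.~Takahashi \cite{Ta}, who considered plane curves meeting a smooth cubic $E$
in only one point. Gathmann \cite{Ga} proved Takahashi's formula by a recursion,
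and relative mirror theorems \cite{FTY} now compute such counts for many pairs.
These arguments do not involve a mirror variety.

The intrinsic construction of Gross and Siebert \cite{GS19,GS22} provides one.
From a maximal degeneration of a pair $(Y,D)$ it produces a family $\shX$ with a
volume form $\Omega$ and a proper superpotential $W$. Near infinity, the target
of $W$ has a preferred coordinate $w$. For $(\PP^2,E)$, van Garrel, Ruddat and
Siebert \cite[Thm.\,1.1]{vGRS} showed that the positive real thimble $\Gamma_t$
with boundary on $w=1$ has period
\begin{equation}\label{eq:old}
\int_{\Gamma_t}\Omega=\frac12\log^2(t^3)+c+\sum_{d\ge1}N_d\,t^{3d},
\end{equation}
with $N_d$ the maximal tangency invariants, and they remark that $c=-3\zeta(2)$.
They express the integral in terms of the unbounded walls, whose enumerative
meaning for very ample del Pezzo pairs is due to Gr\"afnitz \cite{Gr}. Both steps
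concern surfaces. For Fano manifolds of higher dimension,
\cite[Rem.\,4.6]{vGRS} proposes to integrate over cycles built, as in \cite{RS},
from a tropical $1$-cycle at infinity. When this tropical cycle comes from a curve
$C\subset D$, the period is expected to count the rational curves that touch $D$
at a point of $C$. Our main theorem proves this expectation.

Several other results are close to ours. Ruddat and Siebert \cite{RS} computed
periods of tropical $1$-cycles for toric degenerations, where the wall functions
are normalized so that no curve counts appear. You \cite{Yo1} identified the
change of variables between $W$ and $w$ with the relative mirror map, and
Johnston \cite{Jo} recovered quantum periods from intrinsic mirror rings. Van
Garrel and Siebert \cite{vGS} recently related periods, wall functions and closed
invariants for $K_{\PP^2}$. For the Gamma class in periods and oscillatory
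integrals see \cite{AGIS,FWZ,Yo2}.

\subsection{Outline and main results}
Throughout, $Y$ is a complex projective manifold of dimension $n\ge2$ and $D$ is
a smooth connected anticanonical divisor.

\subsubsection*{$A$-model and tropical cycles (\S\ref{sec:A})}
For $C\in H_2(D,\QQ)$ we write $N_A(C)$ for the virtual number of rational curves
of class $A$ that meet $D$ in a single point, lying on $C$. A maximal
degeneration of $(Y,D)$ has an asymptotic affine manifold $B_\infty$ of dimension
$n-1$. Each tropical $1$-cycle $\beta$ in $B_\infty$ has a class
$C_\beta\in H_2(D,\QQ)$. For every toric Fano manifold of dimension at least three
we construct a degeneration whose classes $C_\beta$ span $H_2(Y,\QQ)$.

\subsubsection*{Tropical correspondence (\S\ref{sec:walls})}
Near infinity the mirror depends on the parameters $t^A$ and on $w$ only through
$Q^A=t^Aw^{-D\cdot A}$. Theorem~\ref{thm:corr} shows that the walls pointing to
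infinity, weighted by their intersection numbers with $\beta$, add up to
$(D\cdot A)N_A(C_\beta)$. This is the main step.

\subsubsection*{Periods over tropical cycles (\S\ref{sec:periods})}
From $\beta$ we obtain an $(n-1)$-cycle $\beta_{s,t}$ in the fiber $w=s$ of
$\shX_t$. We call a degeneration \emph{ample} if its boundary supports a
relatively ample divisor. Then $Y$ is Fano, $\shX$ is algebraic, and we may
restrict to the \emph{anticanonical family} $t^A=t^{D\cdot A}$, as
in~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $\shX$ be the intrinsic mirror of a maximal degeneration of $(Y,D)$. Let
$\beta$ be a tropical $1$-cycle in $B_\infty$ and $C=C_\beta$. There is an integer
$\nu$ such that, with $Q^A=t^As^{-D\cdot A}$,
\begin{equation}\label{eq:fiber}
\frac1{(2\pi i)^{n-2}}\int_{\beta_{s,t}}\frac{\Omega}{\dlog w}
=\nu\pi i-\log Q^{C}-\sum_A(D\cdot A)\,N_A(C)\,Q^A .
\end{equation}
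In general this holds order by order. If the degeneration is ample, it is an
identity of holomorphic functions for $s\gg0$, and in the anticanonical family
\begin{equation}\label{eq:main}
\frac1{(2\pi i)^{n-2}}\int_{\Gamma_t}\Omega
=\frac{D\cdot C}{2}\log^2t-\nu\pi i\log t+c+\sum_AN_A(C)\,t^{D\cdot A}
\end{equation}
for small $t$ and a constant $c$. Here $\Gamma_t$ is the chain swept out by
$\beta_{s,t}$ for $s_0t\le s\le1$, with $s_0\gg0$ fixed, or any continuous family
of chains with boundary $\beta_{1,t}$.
\end{theorem}

Chains are always taken in the smooth locus where the integrand is holomorphic.
For $n=2$ one can take for $\beta$ the circle $B_\infty$ itself. Then
$\beta_{s,t}$ is the positive real circle, $C=[D]$ and $\nu=0$, so that
\eqref{eq:main} becomes \eqref{eq:old} for the plane. The proof of
Theorem~\ref{thm:main} uses no mirror theorem and no equations for $\shX$.

\subsubsection*{The remaining periods of a Fano pair (\S\ref{sec:fano})}
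For $n\ge3$ one expects further periods, with higher powers of $\log t$. For
$\gamma\in H^{\mathrm{ev}}(Y,\CC)$ consider the descendant potential of $(Y,D)$,
\begin{equation}\label{eq:Pi}
\Pi_\gamma(t)=\int_Y\gamma\,t^{-D}
+\sum_At^{D\cdot A}\Big\langle\frac{\gamma\,t^{-D}}{1+\psi}\Big\rangle_A .
\end{equation}
We say that $Y$ has \emph{maximally unipotent monodromy} if some analytic
continuation of its regularized quantum period $\hG(u)$, see \eqref{eq:G},
involves $\log^{n-1}u$ at $u=\infty$.

\begin{theorem}\label{thm:fano}
Consider the anticanonical mirror family of an ample maximal degeneration of
$(Y,D)$.
\begin{enumerate}
\item If $Y$ has maximally unipotent monodromy, then every continuous family of
$n$-chains with boundary on $w=1$ has period $\Pi_\gamma(t)$ for a constant class
$\gamma$.
\item If $Y$ satisfies Gamma conjecture~I, then it has maximally unipotent
monodromy, and the principal thimble $\Gamma_t$ of \S\ref{subsec:gamma} has period
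\[
\int_{\Gamma_t}\Omega=\Pi_{\hGamma}(t),\qquad \hGamma=\hGamma_Y/\Gamma(1+D).
\]
\end{enumerate}
\end{theorem}

The hypothesis of (1) holds for toric Fano manifolds (Remark~\ref{rem:toric}).
That of (2) holds for all del Pezzo surfaces \cite{HKLY}, for Fano threefolds of
Picard rank one \cite{GZ}, and for projective spaces and Grassmannians
\cite{GGI}, but not for all Fano manifolds \cite{GHI}. For a del Pezzo surface,
(2) reads
\[
\int_{\Gamma_t}\Omega=\frac{D^2}{2}\log^2t-\chi(Y)\,\zeta(2)+\sum_AN_A([D])\,t^{D\cdot A}.
\]

Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:fano} has hypotheses on $Y$ that
we do not remove, and it relies on known mirror theorems. The principal thimble
is defined by monodromy. We do not prove that it is a positive real locus in
general.

\section{Maximal tangency invariants and tropical cycles}\label{sec:A}

\subsection{$A$-model}
For $A\in H_2(Y,\ZZ)$ with $D\cdot A>0$, let $\M(Y,D,A)$ be the space of genus
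zero stable log maps of class $A$ with one marked point, of contact order
$D\cdot A$. It has virtual dimension $n-2$ and an evaluation map $\ev$ to $D$. We
put
\[
\langle\gamma\psi^k\rangle_A=\int_{[\M(Y,D,A)]^\vir}\ev^*\gamma\cdot\psi^k,
\qquad N_A(C)=\ev_*[\M(Y,D,A)]^\vir\cdot C .
\]
Sums of these invariants run over all $A$ with $D\cdot A>0$. From now on $m=n-1$.

\subsection{Maximal degenerations}
A \emph{maximal degeneration} consists of a projective morphism $g:\shY\to S$ from
a smooth variety to a smooth affine curve with a point $0$, and a simple normal
crossings divisor $\shD=\shE+Y_1+\dots+Y_r$. The $Y_i$ are the components of
$g^{-1}(0)$, and over $S\setminus\{0\}$ the pair $(\shY,\shE)$ is a smooth family
having $(Y,D)$ as a fiber. We require $K_\shY+\shD\sim\sum a_iY_i$ with $a_i\ge0$.
The divisor $\shE$, the $Y_i$ with $a_i=0$, and their intersections are called
\emph{good}. The good $Y_i$ are to have multiplicity one in $g^{-1}(0)$. We also
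impose the standing assumptions of \cite[\S1.1]{GS22}: intersections of
components are connected, there is a good point, good curves meet only good
components, and good strata of higher dimension have connected good boundary.

The tropicalization $\Sigma(\shY)$ is a fan in $\RR e\oplus\RR^r$, where $e$
corresponds to $\shE$. Its good cones form the cone over the affine manifold $B$.
The tropicalization $\Sigma(\shE)$ consists of the cones $\sigma\subset\RR^r$ with
$\sigma+\RR_{\ge0}e\in\Sigma(\shY)$. Its good cones form the cone over
$B_\infty$, and the unbounded cells of $B$ make up $B_\infty\times\RR_{\ge0}e$.

By \cite[Prop.\,1.3]{GS22}, $B_\infty$ is a closed $m$-dimensional
pseudomanifold, connected in codimension one. Each good cone $\rho$ of
codimension one lies in two maximal cones $\sigma,\sigma'$, and its stratum is a
curve $C_\rho\simeq\PP^1$. The residues of a logarithmic volume form on $\shE$ at
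the two special points of $C_\rho$ are opposite, so $B_\infty$ is orientable. We
fix an orientation.

A divisor $V$ supported on $\shD$ defines a piecewise linear function
$\varphi_V$. The affine structure across $\rho+\RR_{\ge0}e$ is characterized by
\begin{equation}\label{eq:kink}
d\varphi_V|_{\sigma'}-d\varphi_V|_\sigma=(V\cdot C_\rho)\,\check d,
\end{equation}
where $\check d$ is the primitive conormal that is positive on $\sigma'$.
Dividing by $e$ gives an affine structure on $B_\infty\setminus\Delta$, with
$\Delta$ the codimension two skeleton. Let $\Lambda$ be its local system of
integral tangent vectors. Conormals are always taken primitive in the lattice of
the \emph{cone}. Their restrictions to $\Lambda$ need not be primitive.

\subsection{Tropical $1$-cycles and their curve classes}
As in \cite{RS}, a \emph{tropical $1$-cycle} $\beta$ is a finite oriented graph in
$B_\infty\setminus\Delta$ with a flat section $\xi$ of $\Lambda$ along each edge,
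such that the signed sum of the $\xi$ vanishes at every vertex. We move $\beta$
into general position with respect to all rational polyhedra. For a rational cone
$\mathfrak q$ of codimension one put
\[
\beta\cdot\mathfrak q=\sum_{x\in\beta\cap\mathfrak q}\langle\check d_x,\xi\rangle,
\]
with $\check d_x$ the conormal of $\mathfrak q$ that is positive in the direction of
travel. Define
\[
c_\beta=\sum_\rho(\beta\cdot\rho)\,[C_\rho].
\]
A projective unimodular subdivision of $\Sigma(\shE)$ defines a modification
$p:\wt\shE\to\shE$. The same formula then gives a curve class $\wt c_\beta$ on
$\wt\shE$.

\begin{lemma}\label{lem:class}
The class $\wt c_\beta$ has degree zero on all divisors supported over $0\in S$,
and $p_*\wt c_\beta=c_\beta$. Moreover, $c_\beta$ is the specialization of a class
$C_\beta\in H_2(D,\QQ)$.
\end{lemma}

\begin{proof}
A cone $\wt\rho$ of the subdivision crossed by $\beta$ either meets the interior of
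a maximal cone, or lies in some $\rho$. In the first case $p$ contracts
$C_{\wt\rho}$. In the second it maps $C_{\wt\rho}$ isomorphically to $C_\rho$. This
gives $p_*\wt c_\beta=c_\beta$.

Formula \eqref{eq:kink} remains true for $\wt\rho$ and divisors $V$ over $0$.
Indeed, it holds for pull-backs by the projection formula, and both sides equal
$\check d$ for the divisor of a ray completing $\wt\rho$ to a maximal cone. These
two cases span the piecewise linear functions near $\wt\rho$. Thus
$V\cdot\wt c_\beta$ is the sum of the jumps of $d\varphi_V(\xi)$ along the edges of
$\beta$. The sum telescopes on each edge and vanishes by the vertex condition.

By the Clemens--Schmid sequence, the kernel of $H^2(\shE_0,\QQ)\to H^2(D,\QQ)$ is
spanned by the classes of the components of $\shE_0$. As $c_\beta$ annihilates
this kernel, it comes from $H_2(D,\QQ)$.
\end{proof}

Our formulas will not depend on the choice of $C_\beta$.

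\begin{remark}
Suppose that a family of curves in $\shE$ with general member $C$ tropicalizes
to a graph $\beta$ in $B_\infty\setminus\Delta$, with $\xi$ the contact orders at the
nodes. Its limit maps into the union of the $C_\rho$. The degree over $C_\rho$ is
the sum of the ramification orders $\langle\check d,\xi\rangle$ over one of the two
special points, which is $\beta\cdot\rho$. So we can take $C_\beta=[C]$. This is
the situation of \cite[Rem.\,4.6]{vGRS}.
\end{remark}

\subsection{A supply of degenerations}
Which classes arise as $C_\beta$ depends on the model. The following variant of
the family in \cite[\S3.1]{vGRS} has many of them.

\begin{proposition}\label{prop:examples}
Let $Y$ be Fano. Let $H=H_1+\dots+H_l=\{h=0\}$ be an anticanonical divisor whose
components have connected intersections, one of which is a point. Let $\{f=0\}$ be
a smooth anticanonical divisor such that $\{fh=0\}$ has simple normal crossings.
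Then for a general member $D$ of the pencil spanned by $f$ and $h$, the pair
$(Y,D)$ has an ample maximal degeneration. If $(Y,H)$ is toric and $n\ge3$, the
classes $C_\beta$ of this degeneration span $H_2(Y,\QQ)$.
\end{proposition}

\begin{proof}
Let $\PP\to Y$ be the projective completion of $-K_Y$, with zero section $U=0$ and
infinity section $Z=0$. Define $\overline\shY\subset\PP\times\mathbb A^1_s$ by
\[
hZ=s^2y,\qquad y=U+fZ .
\]
For $s\ne0$ the fiber is $Y$, and $U=0$ cuts out $h=s^2f$. We discard the finitely
many $s\neq0$ where this divisor is singular. By adjunction, $U=0$ is anticanonical
on $\overline\shY$. The divisor $\{U=0\}-\frac12\{Z=0\}$ is ample on $\PP$, and
$Z=0$ meets $\overline\shY$ only over $s=0$.

Along $s=0$, the space $\overline\shY$ is toroidal for the boundary $sUy=0$. Its
local equations are $x_1\cdots x_k=s^2$ and $x_1\cdots x_k=s^2y$, with $U$ an
independent coordinate where it vanishes. Let $v_i$ and $v_*$ be the basis vectors
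recording the orders of $x_i$ and $y$. The first model has the cone over the simplex
with vertices $2v_i$. The second has the cone over the simplex with vertices
$2v_i,2v_*$, with its corner at $2v_*$ cut off at the points $v_i+v_*$.

Order all indices and use the edgewise subdivision, cut out by requiring sums of
consecutive coordinates to be integers. It is regular, unimodular and compatible
with faces, and it contains all corner simplices. We obtain a projective crepant
resolution $\shY\to\overline\shY$ with reduced central fiber, which is an
isomorphism for $s\ne0$. Let $\shE$ be the preimage of $U=0$. Then $(\shY,\shD)$ is
a simple normal crossings minimal model with connected strata, one of them a
point. It satisfies our assumptions by \cite[\S1.2]{GS22}.

The resolution has a relatively ample divisor supported on $sy=0$. Adding pull-backs
of multiples of the $H_i$ removes its horizontal components $y=h_i=0$. So the
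degeneration is ample.

Now let $(Y,H)$ be toric with $n\ge3$, and let $L\in H^2(Y,\QQ)$ vanish on all
$C_\beta$. By duality, the cocycle $(L\cdot C_\rho)\check d$ on the dual graph of
$B_\infty$, with values in $\Lambda^*_\QQ$, is a coboundary. It is therefore the
system of jumps of a piecewise constant closed $1$-form on the sphere $B_\infty$.
This form is exact. Hence there is a $\QQ$-divisor $V$ over $0$ with
$V\cdot C_\rho=L\cdot C_\rho$ for all $\rho$.

Since $L$ vanishes on exceptional curves, $\varphi_V$ is affine on each simplex
that we subdivided. Let $b_i$ be its value at $2v_i$. The component of $\shE_0$ for
$2v_i$ maps isomorphically to $H_i$, and the component for $v_i+v_j$ cuts out
$H_i\cap H_j$ on it. Thus on the toric curves of $H_i$ we have
\[
2L\equiv\sum_j(b_j-b_i)H_j\equiv\sum_jb_jH_j-b_iD .
\]
A non-empty $H_i\cap H_j$ contains a toric curve and $D$ is ample, so $b_i=b_j$.
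Hence all $b_i$ agree and $L=0$.
\end{proof}

\section{The intrinsic mirror family near infinity}\label{sec:walls}

\subsection{The canonical wall structure}\label{subsec:recall}
We recall what we need from \cite{GS22,GHS}. Let $P$ be the monoid of integral
points of a strictly convex rational polyhedral cone in $N_1(\shY/S)$ that contains
the effective classes. The mirror is the $\operatorname{Proj}$ of a ring $R$ of
theta functions $\vartheta_p$ over $\CC\llbracket P\rrbracket$, and $W=\vartheta_e$.
For a class $A$ on $Y$, the symbol $t^A$ refers to its image in $P$.

Let $\tau$ be a realizable, balanced type of genus zero tropical map to
$\Sigma(\shY)$, with an outgoing leg of contact order $u_\tau\ne0$ in a good cone. We
also write $\tau$ for the cone of maps of this type, and $\fop_\tau$ for the cone
swept out by the leg. The vector $u_\tau$ and the positions of the vertex of the
leg at the integral points of $\tau$ span a lattice. Let $k_\tau$ be its index in its
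saturation. Two kinds of types occur, and for both we put
\[
N_{\tau,A}=\deg[\M(\shY,\tau,A)]^\vir/|\Aut\tau| .
\]
Balancing is automatic when this moduli space is non-empty \cite[\S2]{GS22}.

A \emph{wall type} has one leg, $\dim\tau=m$ and $\dim\fop_\tau=m+1$. It defines
the wall $\fop_\tau$ with function $\exp(k_\tau N_{\tau,A}t^Az^{-u_\tau})$
\cite[\S3.2]{GS22}. To finite order, each chamber gives a torus chart of the
mirror. The monomials $z,z'$ of adjacent chambers are related by
\begin{equation}\label{eq:cross}
z'^{\mu}=(f\,t^{\kappa})^{\langle\check d,\mu\rangle}z^\mu .
\end{equation}
Here $\check d$ is positive on the second chamber and $f$ is the product of the
functions of the walls in between. Inside a maximal cone $\kappa=0$. Across a cone of
codimension one, $\kappa$ is the class of the corresponding curve, and both tori lie
in a chart $z_+z_-=ft^\kappa$. These charts cover the mirror outside codimension two,
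and to each order $R$ is the ring of regular functions on the cone over their union.

A \emph{broken line type} for $W$ has a second leg of contact order $e$, with
$\dim\tau=m+1$ and $\dim\fop_\tau=m+2$. At a general point $b$ of an unbounded cell,
\cite[Thm.\,A]{GS22} gives
\begin{equation}\label{eq:broken}
W=z^e+\sum_{\tau,A:\ b\in\fop_\tau}k_\tau N_{\tau,A}\,t^Az^{-u_\tau}.
\end{equation}

The contact orders of a map of class $A$ add up to
$(\shE\cdot A,Y_1\cdot A,\dots,Y_r\cdot A)$ \cite[Cor.\,2.30]{ACGS2}. Giving $t^A$
this degree and $z^\mu$ the degree $\mu$ grades the construction by $\ZZ^{r+1}$. The
resulting torus action preserves the form $\Omega$, which is the standard invariant
volume form in each torus chart.

\subsection{Asymptotic charts}
Fix a finite order. There are then finitely many walls, and far out in $B$ only
those containing $e$ remain. Each is a product of a cone in $\Sigma(\shE)$ with a
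ray. Hence $w=z^e$ is a well-defined function on the union of the unbounded charts.
Write $x^\mu$ for the monomials with $\mu\in\Lambda$, lifted with zero
$e$-component in each maximal cone, and put $Q^A=t^Aw^{-\shE\cdot A}$ for $A\in P$.

The monomial of a wall equals $Q^Ax^{-\bar u_\tau}$, where the bar denotes
projection along $e$. By \eqref{eq:kink} for $V=\shE$, the lift of $\mu$ changes
across $\rho$ by $-(\shE\cdot C_\rho)\langle\check d,\mu\rangle e$. Thus
\eqref{eq:cross} becomes
\begin{equation}\label{eq:crossx}
x'^\mu=F^{\langle\check d,\mu\rangle}x^\mu,\qquad
F=Q^\kappa\exp\Big(\sum k_\tau N_{\tau,A}\,Q^Ax^{-\bar u_\tau}\Big),
\end{equation}
with $\kappa=0$ or $\kappa=[C_\rho]$. In an oriented basis of $\Lambda$,
\[
\Omega=\dlog w\wedge\Omega_w,\qquad\Omega_w=\dlog x_1\wedge\dots\wedge\dlog x_m .
\]
The next lemma says that the level sets of $w$ are fibers of $W$; compare
\cite[\S5]{CPS}.

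\begin{lemma}\label{lem:Ww}
We have $W=w\big(1+\sum_{A\ne0}b_AQ^A\big)$ with constants $b_A$, which vanish unless
$Y_i\cdot A=0$ for all $i$.
\end{lemma}

\begin{proof}
To order zero the unbounded charts glue to $\CC^*\times F_0^\circ$. Here $F_0^\circ$
is a connected union of copies of $\PP^m$ with the codimension two strata removed, so
its regular functions are constant. By flatness and induction on the order, every
regular function on the union of the unbounded charts is a Laurent polynomial in
$w$. The form of $W$ then follows from the grading.
\end{proof}

\subsection{Tropical correspondence}
Call a type \emph{radial} if $u_\tau=de$ with $d>0$. If $u_\tau\in\ZZ e$, let
$\ev_\tau:\tau\to\Sigma(\shE)$ be the position of the vertex of the outgoing leg,
projected along $e$. When $\ev_\tau$ is injective, let $i_\tau$ be the index of the
image of the lattice of $\tau$ in its saturation.

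\begin{lemma}\label{lem:radial}
Let $\tau$ be a wall type or broken line type with $u_\tau=de$. Then $\ev_\tau$ is
injective. If $d<0$ then $\fop_\tau\cap B$ is bounded. If $d>0$ then
$k_\tau=d\,i_\tau$.
\end{lemma}

\begin{proof}
Injectivity is equivalent to $\dim\fop_\tau=\dim\tau+1$. So a point of $\fop_\tau$ on
the line $\RR e$ comes from $0\in\tau$, and it is a non-negative multiple of $u_\tau$.
For $d<0$ this shows $e\notin\fop_\tau$. For $d>0$, the lattice defining $k_\tau$
meets $\ZZ e$ in $d\ZZ e$ and projects onto the lattice defining $i_\tau$.
\end{proof}

Thus no negative contact orders enter the terms of \eqref{eq:broken} and
\eqref{eq:crossx} that are independent of $x$. We can therefore compare these terms
with ordinary stable log maps.

Let $\M$ be the space of genus zero stable log maps to $(\shY,\shD)$ of class
$A\in P$ with an outgoing marking of contact order $de$, $d>0$. We allow either no
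other marking or one more, of contact order $e$. The virtual dimension is $j=m$ in the
first case and $j=m+1$ in the second. Evaluation at the outgoing marking is a proper
map $\ev:\M\to\shE$. In genus zero the absolute obstruction theory and the one
relative to $S$ define the same class. So $[\M]^\vir$ restricts on a general fiber to
the virtual class for $(Y,D)$, summed over the classes that map to $A$.

We have $[\M]^\vir=\varepsilon^![\foM]$ for a strict morphism
$\varepsilon:\M\to\foM$. Here $\foM$ is a finite type open substack of the stack of
prestable log maps to the Artin fan of $\shY$. It is log smooth, and its stratum of
type $\tau$ has codimension $\dim\tau$ \cite{AW,ACGS1}. For the closure $\foM_\tau$
of a stratum of codimension $j$ over $0\in S$ we have
\begin{equation}\label{eq:stratum}
\deg\varepsilon^![\foM_\tau]=N_{\tau,A},
\end{equation}
because the stack of $\tau$-marked maps is reduced and finite of degree $|\Aut\tau|$
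over $\foM_\tau$ \cite[\S3]{ACGS2}.

Choose a projective unimodular subdivision of $\Sigma(\shE)$ in which each of the
finitely many cones $\ev_\tau(\tau)$ is a union of cones. It defines
$p:\wt\shE\to\shE$. Pulling it back along the $\ev_\tau$ gives a log modification
$\wt\foM\to\foM$. Put $\wt\M=\M\times_\foM\wt\foM$ and
$[\wt\M]^\vir=\varepsilon^![\wt\foM]$. The evaluation map lifts to
$\wt{\ev}:\wt\M\to\wt\shE$, and we set
\[
Z=\ev_*[\M]^\vir,\qquad\wt Z=\wt{\ev}_*[\wt\M]^\vir .
\]
Virtual pull-back commutes with projective push-forward and with Gysin maps
\cite[\S4]{Ma}. In particular $p_*\wt Z=Z$.

The following statement is modeled on the decomposition formula of \cite{ACGS1},
with $\ev$ in place of the map to the base curve. Flattening evaluation maps by a
subdivision is a device also used in \cite{Ra}.

\begin{proposition}\label{prop:decomp}
Let $\wt\rho$ be a $j$-dimensional cone of the subdivision, with closed stratum
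$\wt\shE_{\wt\rho}$. Then
\[
\wt Z\cdot\wt\shE_{\wt\rho}
=\sum_{\dim\tau=j,\ \ev_\tau(\tau)\supseteq\wt\rho}i_\tau\,N_{\tau,A}.
\]
\end{proposition}

\begin{proof}
The stratum $\wt\shE_{\wt\rho}$ is proper, and it is the transverse intersection of
the $j$ divisors given by the rays of $\wt\rho$. Their line bundles and sections pull
back from monomial Cartier divisors $V_1,\dots,V_j$ on $\wt\foM$. The left-hand side
is thus $\deg\varepsilon^!(V_1\cdots V_j\cdot[\wt\foM])$, where the product is taken
with support in $\bigcap V_i$.

A cone of $\wt\foM$ has the form $\tau\cap\ev_\tau^{-1}(\wt\sigma)$. Its image is
convex and is a union of faces of $\wt\sigma$, so it is a face. Now $\bigcap V_i$ is
the union of the strata whose cones have image containing $\wt\rho$. Let $\wt\tau$ be
minimal among these cones. It maps onto $\wt\rho$, since the preimage of a face is a
face. If $\dim\wt\tau>j$, the fiber over an interior point of $\wt\rho$ would meet a
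proper face of $\wt\tau$, and that face would still map onto $\wt\rho$. Hence
$\wt\tau\to\wt\rho$ is bijective.

So the $V_i$ intersect properly. Transversally to the stratum of $\wt\tau$, their
equations define the finite toric morphism given by $\wt\tau\to\wt\rho$. The
intersection multiplicity is the degree of this morphism, which is the lattice index
of $\wt\tau\to\wt\rho$.

Let $\tau$ be the smallest cone of $\foM$ containing $\wt\tau$. If $\dim\tau>j$, the
stratum of $\wt\tau$ has fibers of positive dimension over $\foM_\tau$ and pushes
forward to zero. If $\dim\tau=j$, then $\ev_\tau$ is injective and $\wt\tau$ is the
only cone in $\tau$ over $\wt\rho$. Its stratum maps birationally to $\foM_\tau$, and
the index is $i_\tau$. Thus $V_1\cdots V_j\cdot[\wt\foM]$ pushes forward to
$\sum i_\tau[\foM_\tau]$. Apply $\varepsilon^!$ and \eqref{eq:stratum}.
\end{proof}

\begin{theorem}\label{thm:corr}
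For every tropical $1$-cycle $\beta$,
\[
\sum_{A\in P}\ \sum_{\tau}\big(\beta\cdot\ev_\tau(\tau)\big)\,k_\tau N_{\tau,A}\,Q^A
=\sum_{A}(D\cdot A)\,N_A(C_\beta)\,Q^A,
\]
where $\tau$ runs over the radial wall types.
\end{theorem}

\begin{proof}
Both sides involve only classes $A\in P$ with $Y_i\cdot A=0$ for all $i$ and
$d=\shE\cdot A>0$. Fix one and take $j=m$, so that $Z$ and $\wt Z$ are divisor
classes. The coefficient of $Q^A$ on the right is $d\,Z\cdot c_\beta$. Since
$p_*\wt Z=Z$ and $p$ is an isomorphism away from $0\in S$, the difference
$\wt Z-p^*Z$ is represented by a divisor over $0$. Lemma~\ref{lem:class} and
Proposition~\ref{prop:decomp} give
\[
Z\cdot c_\beta=\wt Z\cdot\wt c_\beta
=\sum_{\wt\rho}(\beta\cdot\wt\rho)\sum_{\ev_\tau(\tau)\supseteq\wt\rho}i_\tau N_{\tau,A}
=\sum_\tau\big(\beta\cdot\ev_\tau(\tau)\big)\,i_\tau N_{\tau,A}.
\]
A type contributing here has dimension $m$, its map $\ev_\tau$ is injective, and its
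leg lies in a good cone because $\ev_\tau(\tau)$ meets $\beta$. So it is a radial wall
type. Conversely, all radial wall types meeting $\beta$ with $N_{\tau,A}\neq0$ occur.
Multiply by $d$ and use Lemma~\ref{lem:radial}.
\end{proof}

\section{Period integrals over tropical cycles}\label{sec:periods}

\subsection{The cycle and its period}\label{subsec:cycle}
We adapt the construction and the chartwise integration of \cite{RS} to the charts
\eqref{eq:crossx}. Each chamber has a compact torus $\TT=\Hom(\Lambda,U(1))$ in the
fiber $w=s$. For $\xi\in\Lambda\setminus\{0\}$ let
$\TT_\xi=\{\theta\in\TT\,|\,\theta^\xi=1\}$, and let $\TT_0$ be the zero cycle. We
orient $\TT_\xi$ so that
\begin{equation}\label{eq:orient}
\int_{\TT_\xi}\iota_{\check d}\,\Omega_w=(2\pi i)^{m-1}\langle\check d,\xi\rangle
\qquad\text{for all }\check d\in\Lambda^*,
\end{equation}
where $\check d$ is viewed as an invariant vector field. The homology class of
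$\TT_\xi$ is linear in $\xi$.

Whenever an edge of $\beta$ passes from one chamber to the next, take the tube
\begin{equation}\label{eq:tube}
x^\mu=\theta^\mu F(\theta)^{-\lambda\langle\check d,\mu\rangle},
\qquad(\lambda,\theta)\in[0,1]\times\TT_\xi ,
\end{equation}
using a fixed branch of $\log Q$. As $F$ involves only monomials with
$\langle\check d,\mu\rangle=0$, the tube starts at $x=\theta$ and ends at $x'=\theta$.
At a vertex $v$, the signed sum of the $\TT_\xi$ bounds a chain in $\TT$. Add such a
chain $c_v$, with the sign that cancels the boundary. The result is the cycle
$\beta_{s,t}$. On each piece, $\Omega_w$ pulls back to a power series in $Q$ plus a
logarithmic term, and we integrate term by term.

\begin{proposition}\label{prop:formal}
Formula \eqref{eq:fiber} holds as an identity of formal series.
\end{proposition}

\begin{proof}
On the tube \eqref{eq:tube}, $\Omega_w$ pulls back to
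$-\log F(\theta)\,d\lambda\wedge\iota_{\check d}\Omega_w$. Both $\log F$ and
$\iota_{\check d}\Omega_w$ come from the $(m-1)$-dimensional quotient of $\TT$ with
character lattice $\check d^\perp$. Non-trivial characters integrate to zero over this
quotient. By \eqref{eq:orient} the tube contributes
\[
-(2\pi i)^{m-1}\langle\check d,\xi\rangle
\Big(\log Q^\kappa+\sum_{\bar u_\tau=0}k_\tau N_{\tau,A}Q^A\Big).
\]
The walls in this sum are radial by Lemma~\ref{lem:radial}. Summing over all
crossings and applying Theorem~\ref{thm:corr} gives the last two terms of
\eqref{eq:fiber}.

The inversion $\iota$ of $\TT$ multiplies each cycle $\TT_\xi$ by $(-1)^{m-1}$ and
$\Omega_w$ by $(-1)^m$. So $c_v+(-1)^m\iota_*c_v$ is a cycle, with period
$2\int_{c_v}\Omega_w$. This lies in $(2\pi i)^m\ZZ$. The vertices therefore
contribute $(2\pi i)^{m-1}\nu\pi i$ with $\nu\in\ZZ$.
\end{proof}

\subsection{Analytic approximations}
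We now show that this series is the expansion of an actual integral. Let $L$ be a
divisor that is positive on $P\setminus\{0\}$ and let
$t\in T=\Hom(P^{\mathrm{gp}},\CC^*)$. Substituting $Q^A=t^A\epsilon^{L\cdot A}$ in the
asymptotic charts gives a formal deformation of $F_0^\circ$ over
$\CC\llbracket\epsilon\rrbracket$. It carries the regular $m$-vector field
$\Omega_w^{-1}$. Put $k_0=\max_\rho L\cdot C_\rho$. The next lemma is the meaning of
``order by order'' in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:approx}
Let $\shF$ be a flat analytic family over a disc, with a relative $m$-vector field
$\Theta$. Suppose that $(\shF,\Theta)$ agrees with this formal deformation and
$\Omega_w^{-1}$ modulo $\epsilon^{k+1}$, for some $k\ge k_0$. Then for small
$\epsilon>0$ the construction of \S\ref{subsec:cycle} gives a cycle in the smooth locus
of $\shF_\epsilon$. The integral of $\Theta^{-1}$ over it agrees with
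\eqref{eq:fiber} up to $O(\epsilon^{k+1-k_0}|\log\epsilon|)$.
\end{lemma}

\begin{proof}
Put $\eta=\epsilon^{k+1-k_0}$ and truncate the sums in \eqref{eq:crossx} at order $k$.
Lift the coordinates of each chart used to holomorphic functions on a Stein
neighborhood in $\shF$. For a chamber, these are coordinates on the nearby fibers
around $\TT$.

For a chart $x_+x_-=F$, we work near the compact set $|x_\pm|\le2$,
$|x_2|=\dots=|x_m|=1$. The lifts satisfy $x_+x_-=F\cdot(1+O(\eta))$, with a
holomorphic error. We absorb the last factor into $x_-$. By flatness, the lifts then
identify a neighborhood of the compact set with an open subset of the hypersurface
$x_+x_-=F$. Moreover,
\[
\Theta(dx_+,dx_2,\dots,dx_m)=\pm x_+x_2\cdots x_m+O(\epsilon^{k+1}),
\]
and $\epsilon^{k+1}/x_+=\epsilon^{k+1}x_-/F=O(\eta)$. So in every chart $\Theta^{-1}$
is the standard form times $1+O(\eta)$. Near the tori $\TT$, the coordinate changes
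are those of \eqref{eq:crossx} up to $O(\eta)$.

Now draw each tube and each $c_v$ in its own chart. The pieces fit together up to gaps
of size $O(\eta)$, which we close by linear interpolation. The tubes have volume
$O(|\log\epsilon|)$ in logarithmic coordinates. This gives the estimate.
\end{proof}

Raising $k$ or changing the lifts moves the cycle by $O(\epsilon)$ in logarithmic
coordinates. So its homology class for small $\epsilon$ does not depend on these
choices.

\subsection{Ample degenerations and the proof of the main theorem}\label{subsec:ample}
Suppose that $\shD$ supports a relatively ample divisor $L=a\shE+\sum l_iY_i$. Then
$a>0$, and after adding a multiple of the central fiber all $l_i>0$. Choose $P$ so
that $L$ is positive on $P\setminus\{0\}$. The grading by $L$ is then positive, with
finite-dimensional pieces. Hence $R$ is defined and finitely generated over $\CC[P]$,
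cf.\ \cite[Rem.\,1.26]{GS19}, and $W:\shX_t\to\CC$ is projective for each $t\in T$. The
anticanonical family is given by $t^A=t^{\shE\cdot A}$.

The $n$-vector field $\Omega^{-1}$ is algebraic as well. Indeed, take the Jacobian of
$n+1$ theta functions with respect to the invariant volume form on the cone over
$\shX$. It is regular in all charts, so it lies in the completion of $R$. It is
homogeneous, so it lies in $R$. These Jacobians determine $\Omega^{-1}$.

On the fiber $W=u$ consider the torus period
\begin{equation}\label{eq:torus}
\hG(t,u)=\frac1{(2\pi i)^m}\int_\TT\frac{\Omega}{dW}.
\end{equation}
The family is smooth along $\TT$ over the origin of $\operatorname{Spec}\CC[P]$, so
$\hG$ is holomorphic there for $u\neq0$. By Lemma~\ref{lem:Ww} its Taylor series is
$\partial_u\log w$. By homogeneity, $w$ is therefore a convergent function of $u=W$
near $u=\infty$, for every $t\in T$.

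\begin{proof}[Proof of Theorem~\ref{thm:main}]
The general statement is Proposition~\ref{prop:formal} with Lemma~\ref{lem:approx}.
Assume that the degeneration is ample, fix $t\in T$, and write $s=\epsilon^{-a}$. The
one-parameter subgroup defined by $L$ identifies the fiber $w=s$ of $\shX_t$ with the
fiber $w=1$ at the parameters $t^A\epsilon^{L\cdot A}$. These fibers form a projective
family $\shF$ over a disc. Outside the codimension two strata of its central fiber, it
satisfies the hypothesis of Lemma~\ref{lem:approx} for every $k$. This defines
$\beta_{s,t}$ for $s\gg0$ and shows that \eqref{eq:fiber} is the asymptotic expansion
of its period.

By regularity of the Gauss--Manin connection \cite{De1}, the period is a finite sum of
convergent series multiplied by powers of $\epsilon$ and $\log\epsilon$. Such a function
equals its asymptotic expansion. So \eqref{eq:fiber} converges and holds exactly.

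In the anticanonical family, the subgroup defined by $\shE$ identifies
$(\shX_t,\Omega,w)$ with $(\shX_1,\Omega,tw)$. This use of the torus action is taken from
\cite{vGRS}. It turns $\Gamma_t$ into a chain in the fixed variety $\shX_1$, whose only
moving boundary is $\beta_{1/t,1}$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
-t\partial_t\int_{\Gamma_t}\Omega=\int_{\beta_{1/t,1}}\frac{\Omega}{\dlog w}.
\end{equation}
Insert \eqref{eq:fiber} with $Q^A=t^{D\cdot A}$ and integrate to obtain
\eqref{eq:main}.
\end{proof}

\begin{remark}
As a check, let $Y=\PP^n$ with hyperplane class $H$. The lines with maximal tangency
are cut out in $\PP(T_Y)|_D$ by a bundle with Chern roots $(n+1)H+j\psi$,
$1\le j\le n$. Their points of tangency thus have class
$(n+1)!\,(\frac12+\dots+\frac1n)H$. For $n=2$ this gives the nine flexes, and for $n=3,4$
it gives $20H$ and $130H$. Normalize $\beta$ to degree one, using
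Proposition~\ref{prop:examples}. Dropping $\nu$, the exponential of minus the period
\eqref{eq:fiber} is $Q+80Q^2+\cdots$ and $Q+650Q^2+\cdots$, respectively. By
\eqref{eq:G} below, $Q=y+(n+1)!\,y^2+\cdots$ with $y=(t/W)^{n+1}$. We obtain
$y+104y^2+\cdots$ and $y+770y^2+\cdots$, in agreement with the mirror maps of the quartic
surface and the quintic threefold.
\end{remark}

\section{Descendant invariants and the remaining periods}\label{sec:fano}

In this section the degeneration is ample. We write $d=D\cdot A$ and
$\mathcal H=H^{\mathrm{ev}}(Y,\CC)$, and $\deg$ for the operator acting by $p$ on
$H^{2p}$. For $t\in T$ we view $\log t$ and $\log Q=\log t-D\log w$ as classes on $Y$.
We extend \eqref{eq:Pi} to all parameters by replacing $t^{-D}$ with $e^{-\log Q}$ and
$t^{D\cdot A}$ with $Q^A$.

\subsection{The torus period and its differential equation}
Put $G_A=\langle\pt\,\psi^{d-2}\rangle^Y_A$ for $d\ge2$, with $G_A=0$ for $d=1$ and
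$G_0=1$.

\begin{lemma}
On the fiber $W=u$ we have
\begin{equation}\label{eq:G}
\log w=\log u-\sum_{A\ne0}(d-1)!\,G_A\,t^Au^{-d},\qquad
\hG(t,u)=\sum_Ad!\,G_A\,t^Au^{-d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:broken} far out above the interior of a maximal cone of the
subdivision in Proposition~\ref{prop:decomp}, for $j=m+1$. By
Lemmas~\ref{lem:Ww} and~\ref{lem:radial} we need only sum over radial types. Here
$\wt Z$ is a multiple of $[\wt\shE]$, and the multiple can be read off on a general
fiber. The proposition gives
\[
W=w+\sum_A(d-1)\,\big\langle[\pt]_{d-1},[1]_1\big\rangle^{(Y,D)}_A\,t^Aw^{1-d},
\]
where the subscripts are contact orders. You's theorem \cite{Yo1} states that this
series is inverted by the first formula in \eqref{eq:G}. Differentiate to get the second.
\end{proof}

Thus $\hG(u)=\hG(1,u)$ is the regularized quantum period of $Y$. For dual bases
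$\phi_\alpha,\phi^\alpha$ of $\mathcal H$ put
\[
J_A(a;z)=\sum_\alpha\Big\langle a,\frac{\phi_\alpha}{z-\psi}\Big\rangle^Y_A\phi^\alpha,
\qquad J_0(a;z)=a .
\]
For $a\in H^{2p}$ and $\gamma\in\mathcal H$ define
\[
K_\gamma(a)=\sum_At^A\int_Y\gamma\,e^{-\log t}J_A(a;-1)\,
\frac{\Gamma(1+D)\,u^{D-d+p}}{\Gamma(1+D-d+p)} .
\]
The following lemma combines known results.

\begin{lemma}\label{lem:ode}
We have $K_\gamma(1)=\Pi_\gamma$. The linear forms $K_\gamma$ converge for $|u|\gg0$ and
are precisely the solutions of
\begin{equation}\label{eq:ode}
\partial_uK=K\circ\deg\circ\,(u-D\star)^{-1},\qquad
\partial_hK=-\partial_uK\circ(h\star).
\end{equation}
Here $\star$ is the small quantum product and $\partial_ht^A=(h\cdot A)t^A$. In
particular, every analytic continuation of $\hG$ has the form $\partial_u\Pi_\gamma$.
\end{lemma}

\begin{proof}
We use the log-local correspondence \cite{vGGR} in the form that keeps the marked point
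\cite{FW}. It says that $[\M(Y,D,A)]^\vir$ pushes forward to
$(-1)^{d-1}\ev^*D\cap[\overline M_{0,1}(K_Y,A)]^\vir$. The mirror theorem for $K_Y$
\cite{CG,CCIT} then reads
\[
e^{\log y/z}\sum_Ay^AJ_A(1;z)\prod_{j=0}^{d-1}(D+jz)
=e^{\log Q/z}\Big(1+\sum_AQ^A\ev_*\frac{[\M(Y,D,A)]^\vir}{z(z-\psi)}\Big)
\]
in $\mathcal H$, where $\log Q=\log y+D\sum_{A\ne0}(d-1)!\,G_Ay^A$. By \eqref{eq:G},
this change of variables is $y^A=t^Au^{-d}$. Setting $z=-1$ gives
$K_\gamma(1)=\Pi_\gamma$.

The series $J(a)=e^{\log t/z}\sum t^AJ_A(a;z)$ satisfies $z\partial_hJ(a)=J(h\star a)$.
Since $\star$ is homogeneous, this is the second equation in \eqref{eq:ode}. The first
follows from it and from the identity $(\partial_D+u\partial_u)K(a)=pK(a)$. The first
equation is regular singular at $u=\infty$, which gives convergence. The terms with $A=0$
show that $\gamma\mapsto K_\gamma$ is injective, so we have found all solutions.

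Finally, for $\gamma=D^{n-1}/D^n$ the invariants in $\Pi_\gamma$ vanish for dimension
reasons. Hence $\partial_u\Pi_\gamma=\partial_u\log w=\hG$.
\end{proof}

\subsection{Arbitrary cycles}
We let $u$ vary and take either $t=1$ or $t$ varying in $T$. In both cases we work over
a dense Zariski open set of parameters, where the fibers and a choice of resolutions
form topologically locally trivial families.

\begin{proposition}\label{prop:all}
Suppose that $Y$ has maximally unipotent monodromy. Then every period of $\Omega/dW$
over a flat family of cycles in the smooth loci of the fibers equals
$\partial_u\Pi_\gamma$ for a constant $\gamma$. If $t$ varies in $T$ and $\mathcal H$ is
generated by divisor classes from $\shY$, then every $\gamma$ arises from a cycle with
complex coefficients.
\end{proposition}

\begin{proof}
The logarithm $N$ of the monodromy at $u=\infty$ acts on the classes $\gamma$ by
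$2\pi iD$, and $\partial_u\Pi_{\pt}=0$. So the hypothesis says that some continuation of
$\hG$ is $\partial_u\Pi_{\gamma_0}$ with $\gamma_0$ invertible in $\mathcal H$. By
Lemma~\ref{lem:ode} this persists when $t$ varies.

Let $F$ be the normalization of a general fiber and $F^\circ$ the smooth locus of that
fiber. Consider the projective family $\shF$ of \S\ref{subsec:ample}. The coordinates in
the proof of Lemma~\ref{lem:approx} show that near each point of $F_0^\circ$ the fibers
with $\epsilon\neq0$ are smooth and connected, and $\Omega/dW$ is a volume form. Since
$F_0^\circ$ is connected and has complement of codimension two, $F$ is irreducible and
$F\setminus F^\circ$ has codimension at least two. Likewise, $\Omega/dW$ has no zeros or
poles on $F^\circ$. So any holomorphic $m$-form on a resolution $\wt F$ is a constant
multiple of $\Omega/dW$.

We claim that there is a non-zero such form. By Serre duality, integration of
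$\Omega/dW\in H^0(F,\omega_F)$ factors as
\[
H_m(F^\circ)=H^m_c(F^\circ)\longrightarrow H^m(F,\CC)\longrightarrow H^m(F,\shO_F)
\longrightarrow\CC .
\]
By \eqref{eq:torus}, all continuations of $\hG$ are periods. Hence $N^m\ne0$ on $H^m(F)$,
where $N$ now refers to the unipotent part of the monodromy. The weights of $H^m(F)$ are
at most $m$, and its graded piece of weight $k$ has limit weights in $[0,2k]$, see
\cite[Ch.\,14]{PS}. Since $N^m$ lowers limit weights by $2m$, the limit weight $2m$
occurs in $\operatorname{Gr}^W_mH^m(F)\subseteq H^m(\wt F)$. This forces
$h^{m,0}(\wt F)\ne0$, as claimed.

Thus $\Omega/dW$ spans $H^{m,0}(\wt F)$. By \cite[Prop.\,1.13]{De2}, $H^m(\wt F,\CC)$ is
a direct sum of complex variations of Hodge structure with irreducible monodromy. The
line $H^{m,0}$ lies in one summand. So the periods of $\Omega/dW$ form an irreducible
local system. It contains $\hG$ and is therefore spanned by the continuations of $\hG$.
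Lemma~\ref{lem:ode} gives the first assertion.

A loop $\log t\mapsto\log t+2\pi ih$ multiplies $\gamma$ by $e^{-2\pi ih}$. Under the
assumptions of the second assertion, the classes arising from cycles thus form an ideal
of $\mathcal H$. This ideal contains the unit $\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}(1)]
Apply Proposition~\ref{prop:all} with $t=1$ to the boundary cycles and integrate as in
\eqref{eq:stokes}. The constant of integration is absorbed by adding a multiple of the
point class to $\gamma$.
\end{proof}

\begin{remark}\label{rem:toric}
If $Y$ is toric, $\hG$ is also the torus period of the Laurent polynomial
$\sum_vx^v$, summed over the ray generators of the fan. Its general fibers compactify to
Calabi--Yau varieties with canonical singularities \cite{Ba}, so their periods again form
an irreducible local system. The period of the positive real sphere grows like
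$u^{-1}\log^{n-1}u$. Hence $Y$ has maximally unipotent monodromy.
\end{remark}

\subsection{The principal thimble and the Gamma class}\label{subsec:gamma}
We work in $\shX_1$. Recall that $\hGamma_Y=\prod\Gamma(1+\delta_i)$, with $\delta_i$ the
Chern roots of $Y$. The linear forms
\[
\Phi_\gamma(a)=\sum_A\int_Y\gamma\,\Gamma(1+D)\,J_A(a;-1)\,z^{D-d+p},\qquad a\in H^{2p},
\]
are the solutions of the quantum differential equation
$z\partial_z\Phi=\Phi\circ(\deg+z^{-1}D\star)$. We understand \emph{Gamma conjecture~I}
to include Property~$\shO$, as in \cite{GGI}. It then says that the spectral radius $u_0$
of $D\star$ is a simple eigenvalue, and that the solutions with $e^{u_0/z}\Phi$ of
moderate growth for $z\to0^+$ are the multiples of $\Phi_{\hGamma}$. By
\cite[Prop.\,3.8]{GI} it implies
\begin{equation}\label{eq:Jasymp}
\mathbf J(x):=\sum_Ax^{D+d}J_A(1;1)\ \sim\ b'x^{-n/2}e^{u_0x}\,\hGamma_Y
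\qquad(x\to+\infty)
\end{equation}
for some $b'\ne0$.

Transport the torus $\TT$ from $u\gg0$ towards $u_0$ along the real axis, with small
detours around the finitely many values where the topology of the fibers changes. Let
$M$ be the monodromy around $u_0$ and put $\delta=(-1)^n(M\TT-\TT)$. The \emph{principal
thimble} $\Gamma_t$ is the chain swept out by $\delta$ between $u_0$ and the fiber
$w=1/t$, carried to $\shX_t$ by the torus action. Its period is an improper integral at
$u_0$. For $\PP^2$ we have $u_0=3$, and by the Picard--Lefschetz formula $\Gamma_t$ is the
positive real thimble of \cite{vGRS}.

\begin{proof}[Proof of Theorem~\ref{thm:fano}(2)]
We pass between $K$ and $\Phi$ by a Laplace transform, as in \cite[\S2]{GGI}. At $u_0$ the
system \eqref{eq:ode} has a simple pole. Its residue is $\deg$ composed with the
projection to the eigenline. The projection is self-adjoint and $\deg-n/2$ is
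skew-adjoint, so the residue has rank one and trace $n/2$. Hence there is a solution
$K_\gamma$ of the form $(u-u_0)^{n/2}$ times a holomorphic function, unique up to scale.
Every solution is a holomorphic function plus a multiple of $K_\gamma$ if $n$ is odd, or of
$K_\gamma\log(u-u_0)$ if $n$ is even.

Integration by parts shows that
\begin{equation}\label{eq:laplace}
z^{-1}\int_{u_0}^\infty e^{-u/z}K_\gamma\,du
\end{equation}
solves the quantum differential equation. For $z\to\infty$ its value on $a\in H^{2p}$ is
$z^p\big(\int_Y\gamma\,\Gamma(1+D)\,a\,z^D+o(1)\big)$, so it equals $\Phi_\gamma$. For
$z\to0^+$ it is $O(e^{-u_0/z})$. We may therefore take $\gamma=\hGamma$. Thus
\[
\Pi_{\hGamma}=\frac{(u-u_0)^{n/2}}{\Gamma(1+n/2)}\big(b+O(u-u_0)\big),\qquad
(M-1)\hG=\lambda\,\partial_u\Pi_{\hGamma}
\]
for constants $b$ and $\lambda$. It remains to compute them.

All other eigenvalues of $D\star$ have real part less than $u_0$. So we can rotate the ray
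in \eqref{eq:laplace} slightly past the vertical. This shows that
$\Phi_{\hGamma}(1)=z^{n/2}e^{-u_0/z}(b+o(1))$ also holds for $z=e^{\pi i}/x$,
$x\to+\infty$. By homogeneity of $J_A$ and \eqref{eq:Jasymp}, we have there
\[
\Phi_{\hGamma}(1)=\int_Y\hGamma_Y\,e^{\pi iD}(-1)^{\deg}\mathbf J(x)
\ \sim\ b'x^{-n/2}e^{u_0x}\int_Y\prod_i\frac{2\pi i\,\delta_i}{1-e^{-2\pi i\delta_i}} .
\]
The last integral is $(2\pi i)^n\chi(\shO_Y)=(2\pi i)^n$. Hence $b=(2\pi)^nb'$.

The degree zero part of $\mathbf J(x)$ is $\frac1{2\pi i}\oint e^{xu}\hG(u)\,du$, taken
over a large circle. Push the contour to the left of $u_0$, leaving the two banks of a
short real interval that ends at $u_0$. The jump of $\hG$ across this interval is
$\lambda\,\partial_u\Pi_{\hGamma}$, evaluated at $\arg(u-u_0)=-\pi$. So the integral is
\[
x^{-n/2}e^{u_0x}\Big(\frac{\lambda\,b\,i^{-n}}{2\pi i}+o(1)\Big).
\]
Comparison with \eqref{eq:Jasymp} gives $\lambda=(-1)^n(2\pi i)^{1-n}$.

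By \eqref{eq:torus} we obtain $\int_\delta\Omega/dW=\partial_u\Pi_{\hGamma}$. As
$\Pi_{\hGamma}$ vanishes at $u_0$, integration gives the formula of the theorem. Finally,
$\lambda\neq0$ and $\hGamma$ is invertible, so $Y$ has maximally unipotent monodromy.
\end{proof}

\end{document}
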